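# Path large deviations for interacting diffusions on arbitrary mean-field networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the path large deviations of interacting diffusions in a random environment on any weighted directed network whose interaction matrix has bounded absolute row and column sums and squared Frobenius norm $o(n)$. No graph limit is assumed, and the interaction may be unbounded. We deduce large deviation principles, with new rate functions, for Kac interactions of mesoscopic range and for hypercubes. We also show that the classical local mean-field rate function is valid under cut-norm convergence. Both the Frobenius condition and the cut-norm condition are necessary in the Gaussian model.

## 1. Introduction

Müller [Mü, Theorems 1.10 and 1.11] studied the system

$$d\theta^i_t=-\partial_\theta\Psi(w_i,\theta^i_t)\,dt+N^{-d}\sum_j J\Big(\frac{i-j}N,w_i,w_j\Big)\theta^j_t\,dt+dB^i_t,\qquad i\in(\mathbb Z/N)^d,\tag{1}$$

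in an independent random environment $(w_i)$. He proved large deviation principles (LDPs) for the empirical measure of the paths and for its flow of time marginals. He assumes that $J$ is square integrable, that its lattice samples converge in $L^2$, and, for the path measure, that $J$ is even. The potential $\Psi$ must be a polynomial whose confinement dominates the $L^1$ norm of $J$. This extended the exchangeable theory of [Ta, DG, DH]; see also [BDF, Lu, CDFM].

**Later results.** Oliveira and Reis [OR] proved the LDP on $W$-random graphs of diverging mean degree, for bounded Lipschitz $W$ and bounded coefficients. Coppini, Dietert and Giacomin [CDG] treated Erdős–Rényi graphs. Chaintron and Diez [CD] proved LDPs for network interactions under continuity assumptions in the vertex label.

The law of large numbers is known in much greater generality. Jabin, Poyato and Soler [JPS] require of the network only bounded row and column sums and uniformly small entries. That setting is explicitly excluded in [CD]. A central limit theorem covering regular graphs of degree $\gg\sqrt n$ appears in [SY]. To my knowledge, the large deviations were not known for general regular graphs of diverging degree, nor for (1) with interaction range $1\ll\ell\ll N$.

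**What is new.**

1. Theorem 1 determines the large deviations on all networks with bounded row and column sums and $\sum A_{ij}^2=o(n)$. This includes the networks of [JPS].
2. Theorem 4 gives full LDPs for every mesoscopic range $1\ll\ell\ll N$, and for hypercubes. The rate functions are convex. In contrast with the equilibrium theorem of Lebowitz and Penrose [LP], they can lie strictly below the convex envelope of the Curie–Weiss rate function, even for $J\ge0$ (Theorem 5(c)).
3. Theorem 2 and Corollary 3 extend Müller's two theorems to $J\in L^1$, without evenness or confinement. Theorem 5(a,b) shows that the network hypotheses of Theorems 1 and 2 are necessary.

Theorem 2 combines Tanaka's pathwise method [Ta, CDFM] with the use of the cut norm in [OR]. The covering argument behind Theorem 1 adapts ideas from static nonlinear large deviations [ChD, BM, Au]. The Frobenius condition comes from [BM].

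We treat additive noise and Lipschitz pair interactions. Müller's abstract Theorem 3.5, on general continuous functionals of the global empirical measure, is not subsumed.

## 2. Setting and results

Fix $T>0$ and compact metric spaces $U$ (labels) and $\mathcal W$ (environments). Put $S=\mathcal W\times\mathbb R$ and $E=\mathcal W\times C([0,T])$. For $z=(w,\theta)\in S$ write $|z|=|\theta|$. For $z=(w,\theta)\in E$ write $z_t=(w,\theta_t)$ and $\|z\|=\sup_t|\theta_t|$. Spaces of probability measures carry the bounded Lipschitz metric $\mathsf d$.

Let $\mathcal K$ be the space of continuous $k:S^2\to\mathbb R$ with $\|k\|<\infty$. Here $\|k\|$ is the least constant bounding $|k((w,0),(w',0))|$ and the Lipschitz constants of $k$ in each spin variable. Thus $|k(z,z')|\le\|k\|(1+|z|+|z'|)$. Let $\operatorname{osc}_{\delta,M}(k)$ be the largest change of $k$ on $(\mathcal W\times[-M,M])^2$ when each argument moves by at most $\delta$.

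We consider a sequence of systems of sizes $n\to\infty$. Each has deterministic labels $u_i\in U$, interactions $K_{ij}\in\mathcal K$, and independent *inputs* $\xi_i=(w_i,\eta^i)\in E$ with laws $\rho_{u_i}$. The paths $Z^i=(w_i,X^i)$ solve

$$X^i_t=\eta^i_t+\int_0^t\Big[b(u_i,Z^i_s)+\sum_jK_{ij}(Z^i_s,Z^j_s)\Big]ds.\tag{2}$$

For diffusions, $\eta^i$ is the initial value plus a Brownian motion. Set

$$L_n=\frac1n\sum_i\delta_{(u_i,Z^i)},\qquad R_n=\frac1n\sum_i\delta_{(u_i,\xi_i)},\qquad a_{ij}=\|K_{ij}\|.$$

All LDPs have speed $n$. **We always assume** the following, for some constants $\kappa,\Lambda>0$.

* **(H0)** The map $u\mapsto\rho_u$ is weakly continuous, and $\sup_u\int e^{\kappa\|\xi\|^2}d\rho_u<\infty$. The drift $b$ is continuous, and $\theta\mapsto b(u,w,\theta)-\Lambda\theta$ is nonincreasing.
* **(H1)** All row and column sums of $(a_{ij})$ are at most $\Lambda$. For each $M$, $\lim_{\delta\to0}\limsup_n\frac1n\sum_{i,j}\operatorname{osc}_{\delta,M}(K_{ij})=0$.

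The oscillation condition is automatic when $K_{ij}=A_{ij}k$ with $k$ fixed. The *mean-field condition* is

$$\frac1n\sum_{i,j}a_{ij}^2\longrightarrow0.\tag{MF}$$

For a regular graph with normalized edge weights, (MF) says that the degree diverges.

### Rate functions

For a field $h:[0,T]\times S\to\mathbb R$, let $P_u^h$ be the law of $Z=(w,X)$, where

$$X_t=\eta_t+\int_0^t[b(u,Z_s)+h(s,Z_s)]\,ds,\qquad (w,\eta)\sim\rho_u.\tag{3}$$

A *network* is a pair $(\pi,W)$, where $\pi\in\mathcal P(U)$, $W:U^2\to\mathcal K$ is jointly measurable in all variables, and

$$\int\|W(u,u')\|\,\pi(du')\le\Lambda,\qquad\int\|W(u',u)\|\,\pi(du')\le\Lambda.$$

Call $Q\in\mathcal P(U\times E)$ *admissible* if $Q=\pi(du)Q_u(dz)$ and $\sup_t\int|z_t|^2dQ<\infty$. For admissible $Q$ put

$$h^Q_u(t,z)=\int W(u,u')(z,z'_t)\,Q(du',dz'),\qquad I_{\pi,W}(Q)=\int H\big(Q_u\,\big|\,P_u^{h_u^Q}\big)\,\pi(du),$$

where $H$ is relative entropy. Otherwise put $I_{\pi,W}(Q)=\infty$. This is the form of Müller's rate function.

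The finite system is itself a network, with label space $\{1,\dots,n\}$, uniform measure, and $W(i,j)=nK_{ij}$. Its functional is

$$\mathcal C_n(q_1,\dots,q_n)=\frac1n\sum_iH(q_i\,|\,P_{u_i}^{h_i}),\qquad h_i(t,z)=\sum_j\int K_{ij}(z,z'_t)\,q_j(dz').$$

Define

$$I_n(Q)=\inf\Big\{\mathcal C_n(\mathbf q):\ \frac1n\sum_i\delta_{u_i}\otimes q_i=Q\Big\}.$$

Recall that $I_n$ *Γ-converges* to $I$ if $\liminf I_n(Q_n)\ge I(Q)$ whenever $Q_n\to Q$, and each $Q$ has a sequence $Q_n\to Q$ with $I_n(Q_n)\to I(Q)$.

**Theorem 1 (arbitrary networks).** *Assume (MF). Along any subsequence, $L_n$ satisfies an LDP with rate function $I$ if and only if $I_n$ Γ-converges to $I$. In that case $I$ is good. Every subsequence has a further subsequence along which this happens.*

### When the classical rate function is correct

Suppose $\frac1n\sum\delta_{u_i}\to\pi$. For an $n\times n$ matrix put $\|A\|_\square=\frac1n\max_{v,v'\in[-1,1]^n}\langle v',Av\rangle$. For $g\in C(U^2)$ put $g^n_{ij}=g(u_i,u_j)/n$. We say that $A\to G\in L^1(\pi\otimes\pi)$ *in cut norm* if for every $\varepsilon>0$ there is a continuous $g$ with

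$$\|G-g\|_1\le\varepsilon,\qquad\limsup_n\|A-g^n\|_\square\le\varepsilon.$$

**Theorem 2.** *Let $(\pi,W)$ be a network and $\frac1n\sum\delta_{u_i}\to\pi$. Suppose that $(K_{ij}(z,z'))_{ij}\to W(\cdot,\cdot)(z,z')$ in cut norm for all $z,z'\in S$. Then $L_n$ satisfies the LDP with good rate function $I_{\pi,W}$.*

Now consider (1) with $J$ replaced by lattice weights $J_N$, viewed as step functions on $\mathbb T^d$. Let $\mathcal W$ be a compact subset of a Euclidean space. Let $w_i\sim\zeta_{i/N}$ and $\theta^i_0\sim\nu_{i/N}$, with $\zeta_x,\nu_x$ weakly continuous in $x$.

**Corollary 3.** *Suppose that $\partial_\theta\Psi$ is continuous, $\Psi+\Lambda\theta^2/2$ is convex in $\theta$, and $\sup_x\int e^{\kappa\theta^2}d\nu_x<\infty$ for some $\kappa>0$. Assume one of the following.*

*(a) $J_N\to J$ in $L^1(\mathbb T^d;C(\mathcal W^2))$.*

*(b) $J_N$ and $J\in L^1(\mathbb T^d)$ do not depend on the environment, $\sup_N\|J_N\|_1<\infty$, and*

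$$\max_{m\in\mathbb Z^d,\ |m|_\infty\le N/2}\Big|N^{-d}\sum_jJ_N(j/N)e^{-2\pi\mathrm i\,m\cdot j/N}-\hat J(m)\Big|\longrightarrow0.\tag{4}$$

*Then $L_n$ satisfies the LDP with rate function $I=I_{dx,W}$, where $W(x,x')=J(x-x',w,w')\theta'$. Its flow of time marginals satisfies the LDP in $C([0,T];\mathcal P(\mathbb T^d\times S))$ with Müller's rate function*

$$\mathcal S(\mu)=H(\mu_0\,|\,dx\otimes\zeta_x\otimes\nu_x)+\int_0^T\sup_{f\in C_c^\infty}\Big\{\langle\partial_t\mu_t,f\rangle-\big\langle\mu_t,\mathbb L_{\mu_t}f+\tfrac12(\partial_\theta f)^2\big\rangle\Big\}dt.$$

*Here $\mathbb L_\mu=\frac12\partial_\theta^2+(-\partial_\theta\Psi+\int W\,d\mu)\partial_\theta$. We set $\mathcal S=\infty$ unless $\mu$ is absolutely continuous as a distribution-valued path, has Lebesgue spatial marginals, and has bounded second moments.*

*For almost every environment, $L_n$ also satisfies the quenched LDP. Its rate is $I(Q)$ if $Q$ has $(x,w)$-marginal $dx\otimes\zeta_x$, and $\infty$ otherwise.*

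Müller's hypotheses imply those of case (a). That case also allows singularities $|x|^{-\alpha}$ for all $\alpha<d$, rather than $\alpha<d/2$.

### Two regimes with new rate functions

For the *mesoscopic model*, let $U=\mathbb T^d$, $n=N^d$ and $u_i=i/N$. Fix a Bochner integrable $\mathsf J:\mathbb R^d\to\mathcal K$ and put

$$K_{ij}=\int\mathsf J(y)\,\mathbf 1\{\lfloor\ell y\rfloor\equiv i-j\bmod N\}\,dy,\qquad \ell\to\infty,\quad \ell/N\to0.\tag{5}$$

For $x\in\mathbb T^d$ and $L>0$, let $I_{x,L}$ be the rate function of the network on $(\mathbb T^d,dv)$ with kernel

$$W_L(v,v')=L^d\sum_{m\in\mathbb Z^d}\mathsf J(L(v-v'+m)),$$

in which every label has drift $b(x,\cdot)$ and input law $\rho_x$. For bounded Lipschitz $f$ on $E$ and for $q\in\mathcal P(E)$, set

$$p_{x,L}(f)=\sup_Q\Big\{\int f(z)\,Q(dv,dz)-I_{x,L}(Q)\Big\},\qquad p_x=\sup_{L>0}p_{x,L},$$

$$\mathcal I_x(q)=\sup_f\Big\{\int f\,dq-p_x(f)\Big\}.$$

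For the *hypercube model*, let $U$ be a point and let the sites be $\{0,1\}^d$. Fix $k\in\mathcal K$, and put $K_{ij}=k/d$ for neighbours and $K_{ij}=0$ otherwise. Write $I_{[d]}$ for the corresponding functional $I_n$.

**Theorem 4.** *(a) In the mesoscopic model, $L_n$ satisfies the LDP with the good convex rate function $\int_{\mathbb T^d}\mathcal I_x(Q_x)\,dx$ for $Q=dx\otimes Q_x$, and $\infty$ for other $Q$. In particular the rate function does not depend on the sequence $\ell$.*

*(b) In the hypercube model, $L_n$ satisfies the LDP as $d\to\infty$. The rate function $\mathcal I_{\rm cube}$ is good and convex, and is the lower semicontinuous envelope of $\inf_mI_{[m]}$.*

### Sharpness

The *Gaussian model* has no environment, $b=-c\theta$ and $K_{ij}=A_{ij}\theta'$. Its input is $\eta=\theta_0+B$, where $\theta_0\sim N(0,\sigma^2)$ is independent of the Brownian motion $B$. The constants $c\in\mathbb R$ and $\sigma>0$ are arbitrary.

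**Theorem 5.** *In the Gaussian model the following hold.*

*(a) If $A_{ii}=0$ and the conclusion of Theorem 1 holds, then (MF) holds.*

*(b) Let $\frac1n\sum\delta_{u_i}\to\pi$, and let $(\pi,W)$ be a network with $W=G(u,u')\theta'$. If $L_n$ satisfies the large deviation upper bound with rate $I_{\pi,W}$, then $A\to G$ in cut norm. In particular, (4) is necessary and sufficient for Müller's LDP for $L_n$.*

*(c) Take either the mesoscopic model with $\mathsf J=J(y)\theta'$, $J$ even and $\lambda=\int J\ne0$, or the hypercube model with $k=\theta'$ and $\lambda=1$. Let $\mathcal I$ denote $\mathcal I_x$ or $\mathcal I_{\rm cube}$ respectively. Let $I_{\rm CW}$ be the Curie–Weiss rate function, that of the one-point network with $W=\lambda\theta'$. Then $\mathcal I$ is at most the closed convex envelope of $I_{\rm CW}$, with strict inequality at some measures.*

By (c), a sequence alternating between hypercubes and complete graphs satisfies no LDP. So subsequences cannot be avoided in Theorem 1.

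## 3. Preliminaries

We use standard large deviation theory [DZ], including the inequalities

$$\int f\,d\mu\le H(\mu|\nu)+\log\int e^f d\nu,\qquad \log\nu(\mathcal E)\ge-\frac{H(\mu|\nu)+\log2}{\mu(\mathcal E)}.\tag{6}$$

Suppose $h$ is $\Lambda$-Lipschitz in the spin and $\int_0^T\sup_w|h(t,w,0)|dt<\infty$. This holds for $h^Q_u$, for $\pi$-almost every $u$, whenever $Q$ is admissible. Then (3) is a Carathéodory equation for $Y=X-\eta$, and the one-sided Lipschitz bound gives uniqueness. When $|Y_t|>\|\eta\|$, the numbers $X_t$ and $Y_t$ have the same sign. Differentiating $(|Y_t|-\|\eta\|)^+$ therefore gives

$$|X_t|\le2\|\eta\|+\int_0^t\big(C+2\Lambda|X_s|+|h(s,w,0)|\big)ds.\tag{7}$$

So the solution is global. The explicit map $X\mapsto\eta$ is thus a Borel bijection, and its inverse is Borel, jointly in any parameters.

Let $(\Omega,\mathsf m)$ be a standard Borel probability space carrying a label $u(\omega)$ and an input $\xi(\omega)$ with $\int\|\xi\|^2d\mathsf m<\infty$. Let $k:\Omega^2\to\mathcal K$ satisfy the two bounds in the definition of a network. Among continuous processes with $\sup_t\int X_t^2\,d\mathsf m<\infty$, consider

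$$X_t(\omega)=\eta_t(\omega)+\int_0^t\Big[b(u(\omega),Z_s(\omega))+\int k(\omega,\omega')\big(Z_s(\omega),Z_s(\omega')\big)\mathsf m(d\omega')+e_s(\omega)\Big]ds.\tag{8}$$

We call $e$ the *residual*. With fixed inputs, (2) is the case $\Omega=\{1,\dots,n\}$, $k=nK_{ij}$, $e=0$.

**Lemma 6.** *For $e=0$, equation (8) has a unique solution $X$, and $\int\|X\|^2d\mathsf m\le C(1+\int\|\xi\|^2d\mathsf m)$. If $X'$ solves (8) with residual $e$, then*

$$\int\|X-X'\|\,d\mathsf m\le \exp(3\Lambda T)\int\!\!\int_0^T|e_t|\,dt\,d\mathsf m.$$

*Proof.* The integral operator $\mathsf a$ with kernel $\|k\|$ has norm at most $\Lambda$ on $L^1$ and on $L^2$. Given a process $X$, freeze its field and solve (3), obtaining $\tilde X$. Since $|h(t,w,0)|\le\Lambda+\mathsf a|X_t|$, estimate (7) shows that this maps $L^2(\mathsf m;C([0,T]))$ to itself. Two outputs satisfy

$$\tfrac d{dt}|\tilde X_t-\tilde X'_t|\le2\Lambda|\tilde X_t-\tilde X'_t|+\mathsf a|X_t-X'_t|.$$

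Hence Picard iteration converges. Estimate (7) and Gronwall's lemma give the moment bound. For two solutions, the same differential inequality holds with the additional term $|e_t|$. Integrating it and applying Gronwall's lemma gives stability, and hence uniqueness. ∎

Fix a network. If $R\in\mathcal P(U\times E)$ has label marginal $\pi$ and $\int\|\xi\|^2dR<\infty$, let $\Phi(R)$ be the law of $(u,Z)$ for the solution of (8) on $(U\times E,R)$ with kernel $W$ and $e=0$. For admissible $Q$, let $\Theta(Q)$ be the image of $Q$ under

$$(u,w,\theta)\mapsto\Big(u,w,\ \theta-\int_0^\cdot\big[b(u,w,\theta_s)+h^Q_u(s,w,\theta_s)\big]ds\Big).\tag{9}$$

Write $\pi\otimes\rho$ for $\pi(du)\rho_u(d\xi)$.

**Lemma 7.** *For such $Q$ and $R$, we have $I_{\pi,W}(Q)=H(\Theta(Q)\,|\,\pi\otimes\rho)$, and $\Theta(Q)=R$ if and only if $Q=\Phi(R)$. The integral of $\|\cdot\|^2$ under either $Q$ or $\Theta(Q)$ is at most $C(1+I_{\pi,W}(Q))$.*

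*Proof.* Outside a null set of labels, (9) is a Borel bijection carrying $\pi(du)P_u^{h^Q_u}$ to $\pi\otimes\rho$. Such a map preserves relative entropy. The equivalence follows from uniqueness in (3) and in Lemma 6. The moment bounds follow from (6), (H0) and Lemma 6. ∎

In particular, choosing $\mathbf q$ of finite cost is equivalent to choosing input laws $\varrho_i$ of finite entropy, and then

$$\mathcal C_n(\mathbf q)=\frac1n\sum_iH(\varrho_i|\rho_{u_i}).\tag{10}$$

**Lemma 8.** *For every $a>0$ there are $r<\infty$, a compact set $\mathcal M\subset\mathcal P(U\times E)$, and sets of inputs $\mathcal G_n$ with $\mathbb P(\mathcal G_n^c)\le e^{-an}$, such that on $\mathcal G_n$*

$$R_n,L_n\in\mathcal M,\qquad\frac1n\sum_i\big(\|\xi_i\|^2+\|Z^i\|^2\big)\le r.$$

*If $K'$ is another array satisfying (H1), driven by the same inputs, then on $\mathcal G_n$*

$$\mathsf d(L_n,L_n')\le C_a\Big(\frac1n\sum_{i,j}\|K_{ij}-K'_{ij}\|\Big)^{1/2}.\tag{11}$$

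*Proof.* The family $(\rho_u)$ is compact. Choose increasing compact sets $F_m$ with $\rho_u(F_m^c)\le e^{-2m}$ for all $u$. Put $V=\frac12(\sum_m\mathbf 1_{F_m^c}+\kappa\|\cdot\|^2)$. Then $C_0=\sup_u\log\int e^Vd\rho_u$ is finite. Take $\mathcal G_n=\{\frac1n\sum V(\xi_i)\le a+C_0\}$. Markov's inequality gives the probability bound. On $\mathcal G_n$ the measures $R_n$ are uniformly tight, and Lemma 6 gives the moment bound.

For all but a fraction $\varepsilon$ of the indices, $\xi_i$ lies in a fixed compact set and $\|Z^i\|+\sum_ja_{ij}\|Z^j\|\le C_a/\varepsilon$. For these indices $X^i-\eta^i$ starts at zero and has a bounded Lipschitz constant. By Arzelà–Ascoli, the measures $L_n$ are uniformly tight.

Finally, the primed system solves (2) with residual at most $\sum_j\|K_{ij}-K'_{ij}\|(1+\|Z'^i\|+\|Z'^j\|)$. Lemma 6 and Cauchy–Schwarz give (11). ∎

**Lemma 9.** *Given $\varepsilon,r>0$, there are a finite set $F\subset S$ and Lipschitz functions $\chi_\alpha:S\to[0,1]$, $\alpha\in F$, with the following property. Put $\hat k(z,z')=\sum_{\alpha,\beta\in F}k(\alpha,\beta)\chi_\alpha(z)\chi_\beta(z')$. For all large $n$,*

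$$\frac1n\sum_{i,j}|K_{ij}-\hat K_{ij}|(z_i,z'_j)\le\varepsilon\quad\text{whenever}\quad\frac1n\sum|z_i|^2\le r\ \text{ and }\ \frac1n\sum|z'_i|^2\le r.$$

*Given a network, we may also require $\iint|W-\hat W|\,d\mu\,d\mu\le\varepsilon$ for every $\mu\in\mathcal P(U\times S)$ with label marginal $\pi$ and second moment at most $r$.*

*Proof.* Let $\delta\le1\le M$, and let $F$ be a $\delta/2$-net of $\mathcal W\times[-M,M]$. Choose $\chi_\alpha$ supported within distance $\delta$ of $\alpha$, with $\sum\chi_\alpha\le1$ everywhere and equality on that set. Considering separately the cases $|z|\vee|z'|\le M$ and $|z|\vee|z'|>M$ gives

$$|k-\hat k|(z,z')\le\operatorname{osc}_{\delta,M}(k)+\frac{12\|k\|}M\big(|z|^2+|z'|^2\big).$$

After summation or integration, the second term contributes at most $24\Lambda r/M$. Choose $M$ large and then $\delta$ small, using (H1) for $K$ and dominated convergence for $W$. ∎

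## 4. Proof of Theorem 1

The key point is that the local fields take only $e^{o(n)}$ essentially different values, even when the empirical measure does not determine them.

**Lemma 10.** *Assume (MF), and fix $a,\varepsilon>0$. For large $n$, the set $\mathcal G_n$ has a Borel partition into $e^{o(n)}$ cells with the following property. The solutions $Z,\tilde Z$ for any two input configurations in one cell satisfy*

$$\frac1n\sum_i\Big|\sum_j\big[K_{ij}(Z^i_t,Z^j_t)-K_{ij}(Z^i_t,\tilde Z^j_t)\big]\Big|\le3\varepsilon\qquad\text{for all }t\le T.\tag{12}$$

*Proof.* Apply Lemma 9. Put $A^{\alpha\beta}=(K_{ij}(\alpha,\beta))_{ij}$ and $v^\beta(t)=(\chi_\beta(Z^j_t))_j\in[0,1]^n$. The left side of (12) is at most

$$2\varepsilon+\sum_{\alpha,\beta}\frac1n\big|A^{\alpha\beta}(v^\beta(t)-\tilde v^\beta(t))\big|_1.\tag{13}$$

Each matrix $A=A^{\alpha\beta}$ has $\ell^1$ and $\ell^2$ operator norms at most a constant $\Lambda'$, and $\|A\|_F^2=o(n)$.

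Fix $\gamma>0$. The number of singular values of $A$ exceeding $\gamma$ is $m\le\|A\|_F^2/\gamma^2=o(n)$. Project $[0,1]^n$ onto the span of the corresponding right singular vectors. The image lies in an $m$-dimensional ball of radius $\sqrt n$. Split this ball into at most $(1+2/\gamma)^m=e^{o(n)}$ Borel pieces of diameter at most $2\gamma\sqrt n$. If $v,\tilde v\in[0,1]^n$ project into the same piece, then

$$\tfrac1n|A(v-\tilde v)|_1\le n^{-1/2}|A(v-\tilde v)|_2\le(2\Lambda'+1)\gamma.$$

On $\mathcal G_n$ we have $L_n\in\mathcal M$. So there is a finite time grid, independent of $n$ and of the inputs, such that $\frac1n|v^\beta(t)-v^\beta(t')|_1\le\gamma$ when $t'$ is the grid time nearest to $t$.

Partition $\mathcal G_n$ by recording the piece into which $v^\beta(t')$ projects, for all $\alpha,\beta$ and all grid times $t'$. This gives $e^{o(n)}$ cells. Within a cell, the sum in (13) is at most $|F|^2(4\Lambda'+1)\gamma$. This is at most $\varepsilon$ for small $\gamma$. ∎

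**Upper bound.** Fix $Q$ and $a,\delta>0$. Choose $\varepsilon$ with $3\varepsilon Te^{3\Lambda T}\le\delta$. Let $\mathcal E$ be the intersection of a cell with $\{\mathsf d(L_n,Q)\le\delta\}$, and suppose $\mathbb P(\mathcal E)>0$. Let $\varrho_i$ be the law of $\xi_i$ under $\mathbb P_{\mathcal E}=\mathbb P(\cdot|\mathcal E)$. Since $\mathbb P$ is a product measure,

$$\sum_iH(\varrho_i|\rho_{u_i})\le H(\mathbb P_{\mathcal E}|\mathbb P)=-\log\mathbb P(\mathcal E).$$

Let $\mathbf q$ correspond to $(\varrho_i)$ as in (10), and put $Q'=\frac1n\sum\delta_{u_i}\otimes q_i$. Then $\mathbb P(\mathcal E)\le e^{-nI_n(Q')}$.

To locate $Q'$, consider (8) on $\Omega=\{1,\dots,n\}\times E^n$. Take for $\mathsf m$ the uniform measure times $\mathbb P_{\mathcal E}$, take the input at $(i,\boldsymbol\xi)$ to be $\xi_i$, and take the kernel $nK_{ij}$. By uniqueness, the exact solution depends only on $(i,\xi_i)$, and its joint law with the label is $Q'$.

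The particle process $(i,\boldsymbol\xi)\mapsto Z^i(\boldsymbol\xi)$ solves the same equation with a residual. Averaging (12) over two independent samples from $\mathbb P_{\mathcal E}$ shows that this residual has $L^1(\mathsf m)$ norm at most $3\varepsilon$ at each time. By Lemma 6, $\mathsf d(Q',\mathbb E_{\mathcal E}L_n)\le\delta$. Balls for $\mathsf d$ are convex, so $\mathsf d(Q',Q)\le2\delta$. Summing over the cells gives

$$\mathbb P\big(\mathsf d(L_n,Q)\le\delta\big)\le e^{-an}+\exp\Big(o(n)-n\inf_{\mathsf d(Q',Q)\le2\delta}I_n(Q')\Big).\tag{14}$$

**Lower bound.** Suppose that $\frac1n\sum\delta_{u_i}\otimes q_i\to Q$ and that $\mathcal C_n(\mathbf q)$ is bounded. Let $\varrho_i$ be the corresponding input laws, and put $\mathbb P'=\bigotimes\varrho_i$. Let $\bar Z^i$ solve (3) with field $h_i$ and input $\xi_i$. Under $\mathbb P'$ these paths are independent, with laws $q_i$. Put $s_i=1+(\mathbb E'\|\bar Z^i\|^2)^{1/2}$. By Lemma 7, $\frac1n\sum s_i^2$ is bounded.

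The paths $\bar Z^i$ solve (2) with residual $-\sum_jD_{ij}(t)$, where

$$D_{ij}(t)=K_{ij}(\bar Z^i_t,\bar Z^j_t)-\int K_{ij}(\bar Z^i_t,z_t)\,q_j(dz),\qquad\|D_{ij}(t)\|_{L^2(\mathbb P')}\le2a_{ij}(s_i+s_j).$$

For fixed $i$ and $t$ the variables $D_{ij}(t)$ are orthogonal, as one sees by conditioning on $\bar Z^i$. Splitting the pairs according to whether $s_i+s_j\le M$ gives

$$\frac1n\sum_i\mathbb E'\Big|\sum_jD_{ij}(t)\Big|\le2M\Big(\frac1n\sum_{i,j}a_{ij}^2\Big)^{1/2}+\frac2{Mn}\sum_{i,j}a_{ij}(s_i+s_j)^2.$$

The first term tends to zero by (MF), and the second is at most $C/M$. Since $M$ is arbitrary, Lemma 6 yields $\mathbb E'\frac1n\sum\|X^i-\bar X^i\|\to0$.

By independence, $\frac1n\sum\delta_{(u_i,\bar Z^i)}\to Q$ in $\mathbb P'$-probability. Hence $L_n\to Q$ in $\mathbb P'$-probability. By (6) and (10), every neighbourhood $O$ of $Q$ satisfies

$$\tfrac1n\log\mathbb P(L_n\in O)\ge-\mathcal C_n(\mathbf q)-o(1).\tag{15}$$

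**Conclusion.** If $I_n$ Γ-converges to $I$, then (14) and (15) give the weak LDP with rate $I$. Lemma 8 gives exponential tightness, so the full LDP holds and $I$ is good. Every sequence of functions on a separable metric space has a Γ-convergent subsequence [DM, Theorem 8.5]. Conversely, if the LDP holds with rate $I$, uniqueness of rate functions forces every subsequential Γ-limit to equal $I$. Thus $I_n$ Γ-converges to $I$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

**Lemma 11.** *Fix a network and $r<\infty$.*

*(i) The map $\Theta$ is continuous on the set of admissible $Q$ with $\int\|z\|^2dQ\le r$.*

*(ii) Assume the hypotheses of Theorem 2. If deterministic inputs give $L_n\to Q$ along a subsequence, with $\int\|z\|^2dL_n\le r$, then $R_n\to\Theta(Q)$ along that subsequence.*

*Proof.* Apply Lemma 9. Approximate each $W(\cdot,\cdot)(\alpha,\beta)$ within $\varepsilon/|F|^2$ in $L^1$ by a continuous $g_{\alpha\beta}$. For (ii), take $g_{\alpha\beta}$ from the definition of cut convergence.

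Define $\Theta_\varepsilon$ like $\Theta$, using the kernel $\sum g_{\alpha\beta}(u,u')\chi_\alpha(z)\chi_\beta(z')$. For this kernel, (9) is jointly continuous in $Q$ and $(u,w,\theta)$. So $\Theta_\varepsilon$ is continuous on all of $\mathcal P(U\times E)$.

On the set in (i) we have $\mathsf d(\Theta(Q),\Theta_\varepsilon(Q))\le2\varepsilon T$. In (ii), the bound $\frac1n|Av|_1\le\|A\|_\square$ for $v\in[0,1]^n$ gives $\limsup\mathsf d(R_n,\Theta_\varepsilon(L_n))\le2\varepsilon T$. Letting $\varepsilon\to0$ proves both claims. ∎

*Proof of Theorem 2.* We use Sanov's theorem for a weakly continuous family of laws ([DG, Theorem 3.5]; see also [Mü, §2.2]). It states that $R_n$ satisfies the LDP with the good rate function $\mathcal H(R)$, equal to $H(R|\pi\otimes\rho)$ if $R$ has label marginal $\pi$, and to $\infty$ otherwise.

Fix $a$. If inputs in $\mathcal G_n$ give $R_n\to R$ along a subsequence, then Lemmas 8, 11 and 7 show that $L_n\to\Phi(R)$. Consequently, if $\mathcal H(R)<\infty$ and $O\ni\Phi(R)$ is open, there is an open $O'\ni R$ with

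$$\mathcal G_n\cap\{R_n\in O'\}\subset\{L_n\in O\}\qquad\text{for large }n.$$

Taking $a>\mathcal H(R)=I_{\pi,W}(\Phi(R))$ gives the lower bound.

Let $\mathcal F$ be closed and $\gamma<\inf_{\mathcal F}I_{\pi,W}$. Cover the compact set $\{\mathcal H\le\gamma\}$ by finitely many such sets $O'$, with $O=\mathcal F^c$. Sanov's upper bound for the complement of their union gives $\limsup\frac1n\log\mathbb P(L_n\in\mathcal F)\le-\min(a,\gamma)$. This proves the upper bound.

Lemmas 7 and 11(i) show that the level sets of $I_{\pi,W}$ are closed. Exponential tightness and the lower bound make them compact. ∎

*Proof of Corollary 3.* Hypothesis (H0) holds after decreasing $\kappa$. In case (a), approximate $J$ in $L^1(\mathbb T^d;C(\mathcal W^2))$ by continuous functions. This gives both (H1) and cut convergence.

In case (b), condition (4) is equivalent to cut convergence. To see this, let $D$ be a circulant matrix with spectral radius $s(D)$. Then

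$$\|D\|_\square\le s(D)\le4\|D\|_\square.$$

The first inequality holds because $D$ is normal. The second follows by testing on the real and imaginary parts of a character. Apply this to $D=A-g^n$, where $A_{ij}=N^{-d}J_N((i-j)/N)$ and $g(x-x')$ is a trigonometric polynomial close to $J$ in $L^1$. For large $N$, the eigenvalues of $D$ are the differences in (4) with $\hat g$ in place of $\hat J$, and $|\hat J-\hat g|\le\|J-g\|_1$. Moreover, cut convergence implies $\limsup\|A-g^n\|_\square\le\|J-g\|_1$ by the triangle inequality. The equivalence follows.

Theorem 2 now gives the LDP for $L_n$. For the quenched statement, use the labels $(i/N,w_i)$. Their empirical measure converges almost surely, by Hoeffding's inequality and Borel–Cantelli.

By contraction, the flow satisfies the LDP with rate $\inf\{I(Q):Q_t=\mu_t\ \forall t\}$. To identify it, fix $\mu$ with Lebesgue spatial marginals, bounded second moments and finite initial entropy $H_0$. In all other cases both rates are infinite. For a field $h(t,x,w)$, put

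$$j(h)=\inf\{H(Q\,|\,dx\otimes P^h_x):Q_t=\mu_t\ \forall t\}.$$

Let $\tilde\jmath(h)$ be the expression $\mathcal S(\mu)$ with the interaction field replaced by $h$. Müller's result for independent spins [Mü, Theorem 3.9 and Lemma 3.11] gives $j(h)=\tilde\jmath(h)$ for bounded continuous $h$.

Both $\sqrt{j-H_0}$ and $\sqrt{\tilde\jmath-H_0}$ are $2^{-1/2}$-Lipschitz as $[0,\infty]$-valued functions of $h\in L^2(dt\,\mu_t)$. For $\tilde\jmath$ this is the triangle inequality for the dual norm. For $j$ it follows from Föllmer's formula [Lé]: the entropy is finite exactly when $Q$ has an additional adapted drift $v\in L^2(dt\,dQ)$, and it then equals $H_0+\frac12\mathbb E_Q\int v^2dt$.

By density, $j=\tilde\jmath$ on all such fields. The interaction field of $\mu$ lies in $L^2(dt\,\mu_t)$ by Young's inequality. ∎

## 6. Proof of Theorem 4

**Lemma 12.** *Assume (MF). Suppose the sites can be partitioned into blocks of maximal size $o(n)$, such that the sum of $a_{ij}$ over pairs in different blocks is $o(n)$. Then every subsequential rate function $I$ is convex.*

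*Proof.* By (11), deleting the interactions between blocks gives an exponentially equivalent system. We may therefore assume there are none. Then $\mathcal C_n$ is a sum of terms, each depending on one block.

Let $I(Q^0)$ and $I(Q^1)$ be finite. Theorem 1 provides families $\mathbf q^0,\mathbf q^1$ whose mean measures converge to $Q^0,Q^1$ and whose costs converge to $I(Q^0),I(Q^1)$. Independently on each block, swap the two families with probability $1/2$. This preserves the sum of the two costs.

For either new mean measure, the integral of a bounded test function has variance $O(\text{maximal block size}/n)$. So both mean measures converge in probability to $(Q^0+Q^1)/2$. Choosing suitable outcomes and using Γ-convergence gives

$$2I\big((Q^0+Q^1)/2\big)\le I(Q^0)+I(Q^1).$$

Since $I$ is lower semicontinuous, it is convex. ∎

### The mesoscopic model

Hypothesis (H1) follows from the integrability of $\mathsf J$. Also $\max a_{ij}\to0$, which gives (MF).

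*Step 1: convexity.* Cut $\{0,\dots,N-1\}^d$ into $\lfloor N/N'\rfloor^d$ cubes of side $N'$ and leftover single sites. For $y\in\mathbb R^d$, the fraction of sites $i$ for which $i$ and $i-\lfloor\ell y\rfloor\in\mathbb Z^d$ do not lie in a common cube is at most

$$\vartheta(y)=\min\big(1,\ dN'/N+|\lfloor\ell y\rfloor|_1/N'\big).$$

The total weight between blocks is therefore at most $n\int\|\mathsf J\|\vartheta\,dy$. Taking $\ell\ll N'\ll N$, Lemma 12 shows that all subsequential rate functions are convex.

*Step 2: convergence of the pressure.* For bounded Lipschitz $f$ on $\mathbb T^d\times E$, put $\mathsf p_N(f)=\frac1n\log\mathbb E\exp(n\int f\,dL_n)$. We claim that

$$\mathsf p_N(f)\to\int p_x(f(x,\cdot))\,dx.\tag{16}$$

Now take $N'=\lfloor L\ell\rfloor$ with $L$ fixed. Define $K'$ within each cube by (5), with congruence modulo $N'$, and put $K'=0$ for all other pairs. Then

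$$\limsup_N\frac1n\sum_{i,j}\|K_{ij}-K'_{ij}\|\le\varepsilon_L:=2\int\|\mathsf J(y)\|\min(1,|y|_1/L)\,dy,$$

and $\varepsilon_L\to0$ as $L\to\infty$. Under $K'$ the cubes are independent.

Fix $x\in[0,1)^d$ and consider the cube containing $\lfloor Nx\rfloor$. Give its sites the labels $(i/N,i/N')\in\mathbb T^d\times\mathbb T^d$. Their empirical measure tends to $\delta_x\otimes dv$. As a step function of $(i-j)/N'$, the kernel $(N')^dK'_{ij}$ converges in $L^1$ to $W_L$. This is clear for continuous compactly supported $\mathsf J$, and follows in general by approximation.

By Theorem 2 and Varadhan's lemma, the pressure per site of this cube tends to $p_{x,L}(f(x,\cdot))$. We average over the cubes using bounded convergence, and compare $K'$ with $K$ using (11) with $a>2\|f\|_\infty$. The result is

$$\limsup_N\Big|\mathsf p_N(f)-\int p_{x,L}(f(x,\cdot))\,dx\Big|\le C_f\sqrt{\varepsilon_L}.\tag{17}$$

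Apply (17) first to the model in which $b$, $\rho$ and $f$ are frozen at one point $x$. It shows that $p_{x,L}(f)$ converges as $L\to\infty$, and that its limit is the limiting pressure of the frozen model. Repeating a profile periodically, $Q_v\mapsto Q_{mv}$, gives $p_{x,mL}\ge p_{x,L}$ for all integers $m\ge1$. So the limit equals the supremum $p_x(f)$. Letting $L\to\infty$ in (17) proves (16).

*Step 3: identification.* A good convex rate function is the Legendre transform of its pressure, by Varadhan's lemma and Fenchel–Moreau duality. So every subsequential rate function equals

$$I(Q)=\sup_f\Big\{\int f\,dQ-\int p_x(f(x,\cdot))\,dx\Big\}.$$

By Theorem 1, the full sequence satisfies the LDP. Test functions depending only on $x$ show that $I(Q)=\infty$ unless $Q=dx\otimes Q_x$.

By separability, choose bounded Lipschitz functions $f_1=0,f_2,\dots$ on $E$ that are dense in the following sense: every bounded Lipschitz function is a pointwise limit of a sequence of them with uniformly bounded supremum and Lipschitz norms. Exponential tightness of the frozen model makes $p_x$ continuous under such limits. Hence

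$$\mathcal I_x(q)=\sup_l\Big\{\int f_l\,dq-p_x(f_l)\Big\}.$$

In particular $\mathcal I_x(Q_x)$ is measurable in $x$, and clearly $I(Q)\le\int\mathcal I_x(Q_x)dx$.

For the reverse inequality, use $f=\sum_{l\le m}\psi_l(x)f_l$, where the Lipschitz functions $\psi_l$ approximate in $L^1$ the indicators of a Borel partition of $\mathbb T^d$. Since $p_x$ is 1-Lipschitz for the supremum norm, this gives

$$I(Q)\ge\int\max_{l\le m}\Big\{\int f_l\,dQ_x-p_x(f_l)\Big\}dx.$$

Monotone convergence completes the proof of (a).

### The hypercube

Here $\frac1n\sum a_{ij}^2=\|k\|^2/d$, so Theorem 1 applies. Since $I_{[d]}\ge\mathcal I_{\rm cube}$, every subsequential Γ-limit $I$ satisfies $I\ge\mathcal I_{\rm cube}$.

For the converse we use covering maps between hypercubes, as in [BS]. Fix $m$ and a family $\mathbf q$ of finite cost on $\{0,1\}^m$, with mean measure $Q$ and input laws $\varrho_i$. For $d\ge m$, let $\varphi:\mathbb Z_2^d\to\mathbb Z_2^m$ be the homomorphism sending basis vector $l$ to basis vector $l\bmod m$. Its fibres have equal size. Each direction of the small cube is the image of a fraction $1/m+O(1/d)$ of the directions of the large cube.

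Give site $i$ of the large cube the input law $\varrho_{\varphi(i)}$. By (10), this preserves the cost. The lifted solution from the small cube solves (8) on the large cube with a residual of $L^1$ norm $O(1/d)$. By Lemma 6, the mean measure of the exact solution tends to $Q$.

Thus $I\le I_{[m]}$ for every $m$, and lower semicontinuity gives $I\le\mathcal I_{\rm cube}$. Convexity follows from Lemma 12, with blocks determined by the first $\lfloor\sqrt d\rfloor$ coordinates. ∎

## 7. Proof of Theorem 5

Let $P^0$ be the Ornstein–Uhlenbeck law given by (3) with $h=0$. For a partition $0=t_0<\dots<t_m=T$, put

$$\mathcal Q(\eta)=\frac{\eta_0^2}{2\sigma^2}+\sum_{l=1}^m\frac{(\eta_{t_l}-\eta_{t_{l-1}})^2}{2(t_l-t_{l-1})}.$$

For $0<\varepsilon<1$ we have $\int e^{(1-\varepsilon)\mathcal Q}d\rho=\varepsilon^{-(m+1)/2}$. So (6) and Lemma 7 give, for admissible $Q$,

$$I_{\pi,W}(Q)\ge(1-\varepsilon)\int\mathcal Q\,d\Theta(Q)-\frac{m+1}2\log\frac1\varepsilon.\tag{18}$$

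### Part (a)

Suppose that $\frac1n\sum A_{ij}^2\ge\gamma>0$ along a subsequence. Pass to a further subsequence along which the label measures converge to some $\pi$ and $I_n$ Γ-converges to some $I$. The choice $q_i=P^0$ has zero field and zero cost, so $I(\pi\otimes P^0)=0$.

Let $f(\theta)=\theta_t-\theta_0+c\int_0^t\theta_s\,ds$. Then $\int\cos f\,dP^0=e^{-t/2}$. Solving the linear system (2) shows that $(f(X^i))_i$ is centred Gaussian with covariance

$$\Sigma=\sigma^2C_tC_t^\top+\int_0^t(\mathrm{Id}+C_s)(\mathrm{Id}+C_s)^\top ds,\qquad C_t=A\int_0^te^{(A-c)s}ds.$$

The operator norm of $A$ is at most $\Lambda$, and $A_{ii}=0$. Hence $\Sigma_{ii}=t+\sigma^2t^2\sum_jA_{ij}^2+O(t^3)$, uniformly in $i$ and $n$. For a small fixed $t$ there is therefore $\delta>0$ with

$$\mathbb E\int\cos f\,dL_n=\frac1n\sum_ie^{-\Sigma_{ii}/2}\le e^{-t/2}-2\delta.$$

Since $\Sigma$ has bounded operator norm, Gaussian concentration makes $\mathbb P(\int\cos f\,dL_n>e^{-t/2}-\delta)$ exponentially small. This contradicts the large deviation lower bound at $\pi\otimes P^0$.

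### Part (b)

Suppose cut convergence fails. Then there are a continuous $g$ and vectors $v,v'\in[-1,1]^n$ such that, along a subsequence,

$$\lim\tfrac1n\langle v',(A-g^n)v\rangle>\|G-g\|_1.$$

We may assume that the empirical law of $(u_i,v_i,v'_i,(Av)_i,(Av')_i)$ converges to the law of a bounded random vector $(u,V,V',Y,Y')$. Write $GV=\tilde{\mathbb E}[G(u,\tilde u)\tilde V]$, where the tilde denotes an independent copy. Put $D=Y-GV$ and $D'=Y'-GV'$. The displayed inequality implies

$$\mathbb E[V'D]>0.\tag{19}$$

For continuous piecewise linear $\phi,\psi$ on $[0,T]$, put

$$M_t=\phi_tV+\psi_tV',\qquad\Delta_t=\phi_tD+\psi_tD',\qquad F_t=\dot M_t+cM_t-GM_t.$$

We claim that

$$\mathbb E\int_0^TF_t^2\,dt\le\mathbb E\int_0^T(F_t-\Delta_t)^2dt.\tag{20}$$

Let $M^n=\phi v+\psi v'$ and $s\ge1$. Shifting the input by $s\big(M^n+\int_0^\cdot(c-A)M^n\,dt\big)$ shifts the solution by $sM^n$. By the Cameron–Martin formula, the shifted input law has entropy $ns^2(\gamma+o(1))$, where

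$$\gamma=\mathbb E\Big[\frac{M_0^2}{2\sigma^2}+\frac12\int_0^T(F_t-\Delta_t)^2dt\Big].$$

Let $Q^{/s}$ denote the image of $Q$ under $\theta\mapsto\theta/s$. By Lemma 8 there is $r$, independent of $s$, such that the shifted empirical measure lies with probability tending to one in the closed set

$$\mathcal F_s=\Big\{Q:\ \mathsf d\big(Q^{/s},\mathrm{Law}(u,M)\big)\le r/s,\ \int\|\theta\|^2dQ^{/s}\le r\Big\}.$$

By (6) and the assumed upper bound, some $Q_s\in\mathcal F_s$ satisfies $I_{\pi,W}(Q_s)\le s^2\gamma+1$.

The model is linear, so $\Theta(Q_s)^{/s}=\Theta(Q_s^{/s})$. By Lemma 11(i), this converges as $s\to\infty$ to the law of $(u,M_0+\int_0^\cdot F\,dt)$. Divide (18) by $s^2$, apply Fatou's lemma, and let $\varepsilon\to0$. We obtain $\mathbb E\,\mathcal Q(M_0+\int_0^\cdot F\,dt)\le\gamma$. Refining the partition proves (20).

Now take any polygonal path in $\mathbb R^2$ starting at the origin. Let $(\phi,\psi)$ vanish up to time $T-\tau$ and then traverse this path. As $\tau\to0$, inequality (20) gives

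$$\int_{\text{path}}\mathbb E\big[(\phi D+\psi D')(V\,d\phi+V'\,d\psi)\big]\le0,$$

because all other terms in the difference of its two sides are $O(\tau)$. Traversing the path backwards during $[0,\tau]$, and vanishing afterwards, gives the opposite inequality.

So this one-form integrates to zero along every polygonal path from the origin, and hence vanishes identically. Its coefficient of $\phi\,d\psi$ is $\mathbb E[V'D]$, which contradicts (19). The statement about (4) follows from the equivalence proved in Section 5.

### Part (c)

Constant profiles give $\mathcal I\le I_{\rm CW}$. Since $\mathcal I$ is convex and lower semicontinuous, it is at most the closed convex envelope $\overline{\rm co}\,I_{\rm CW}$.

For strictness we use a real eigenfunction $\mathsf e$ of the interaction, with eigenvalue $\lambda/2$ and mean square one. On $\{0,1\}^4$, take $\mathsf e(i)=(-1)^{i_1}$. In the mesoscopic case, continuity and the Riemann–Lebesgue lemma give $L$ with $\int J(y)\cos(2\pi y_1/L)\,dy=\lambda/2$. Take $\mathsf e(v)=\sqrt2\cos(2\pi v_1)$ in the network $W_L$.

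Shift the input at label $v$ by the constant $s\,\mathsf e(v)$. This costs entropy $s^2/(2\sigma^2)$. The resulting solution of (8) is

$$X^0_t+s\,\mathsf e(v)\phi_t,\qquad X^0\sim P^0,\quad\phi_t=e^{(\lambda/2-c)t}.$$

Let $q^s$ be its law averaged over $v$. Then

$$\mathcal I(q^s)\le\frac{s^2}{2\sigma^2}.\tag{21}$$

Put $g(\theta)=\int_0^T\theta_t\,dt$ and $f(\theta)=\theta_T-\theta_0+(c-\lambda/2)g(\theta)$. Note that $f(\phi)=0$. In the Curie–Weiss network with admissible law $q$, the input increment given by (9) is

$$\eta_T-\eta_0=f+\tfrac\lambda2\big(g-2\mathbb E_qg\big).$$

Since $\mathbb E_q(g-2\mathbb E_qg)^2=\mathbb E_qg^2$, we have $\mathbb E_q(\eta_T-\eta_0)^2+\mathbb E_qf^2\ge\frac{\lambda^2}8\mathbb E_qg^2$. So (18) with $m=1$ gives, for every $q$,

$$I_{\rm CW}(q)+\frac{\mathbb E_qf^2}{2T}+\log\frac1\varepsilon\ \ge\ (1-\varepsilon)\,\mathbb E_q\Big[\frac{\theta_0^2}{2\sigma^2}+\frac{\lambda^2g^2}{16T}\Big].\tag{22}$$

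Let $\tilde I(q)$ be the infimum of $\int I_{\rm CW}\,d\Xi$ over $\Xi\in\mathcal P(\mathcal P(E))$ with barycentre $q$. Integrating (22) against $\Xi$ shows that it also holds with $\tilde I$ in place of $I_{\rm CW}$. The function $\tilde I$ is convex and at most $I_{\rm CW}$. It is lower semicontinuous, because tightness of the barycentres implies tightness of the measures $\Xi$. Thus $\tilde I\le\overline{\rm co}\,I_{\rm CW}$.

Under $q^s$, the quantity $\mathbb Ef^2$ does not depend on $s$, whereas $\mathbb E\theta_0^2\ge s^2$ and $\mathbb Eg^2\ge s^2g(\phi)^2$. Letting $s\to\infty$ and then $\varepsilon\to0$ gives

$$\liminf_{s\to\infty}\frac{\overline{\rm co}\,I_{\rm CW}(q^s)}{s^2}\ge\frac1{2\sigma^2}+\frac{\lambda^2g(\phi)^2}{16T}>\frac1{2\sigma^2}.$$

Together with (21), this gives strict inequality for all large $s$. ∎
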